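\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ko}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\EEnd}{\mathcal{E}nd}
\newcommand{\ot}{\otimes}
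\newcommand{\lra}{\longrightarrow}
\renewcommand{\contentsname}{Summary}
\begin{document}

\title{Azumaya algebras on rigid analytic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{cohomological Brauer group} $\Br'(X)$ of a rigid analytic space $X$
is the torsion subgroup of $H^2_{\text{\'et}}(X,\ko_X^\times)$. It contains the
group $\Br(X)$ of classes of Azumaya algebras, and Grothendieck's question is
whether the two groups coincide.

Let $X$ be a quasi-compact separated rigid space of dimension at most two over
a non-archimedean field $K$. We prove that every class of order invertible in
$K$ comes from an Azumaya algebra. Hence $\Br(X)=\Br'(X)$ in characteristic
zero, and in particular for all proper $p$-adic analytic surfaces. The space
may be non-algebraic, singular and non-reduced. No condition is imposed on its
reduction, and the order of the class may be divisible by the residue
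characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{Azumaya algebra} on a scheme or an analytic space $X$ is a sheaf of
$\ko_X$-algebras which is \'etale locally a matrix algebra. The Morita classes
of these algebras form the \emph{Brauer group} $\Br(X)$. If $X$ is
quasi-compact, it is a subgroup of
\[\Br'(X) \ = \ H^2_{\text{\'et}}(X,\ko_X^\times)_{\rm tors} \ . \]
A.~Grothendieck asked in \cite{gr} whether $\Br(X)=\Br'(X)$.

He proved this for smooth algebraic surfaces. O.~Gabber proved it for affine
schemes and for separated unions of two affine schemes \cite{ga}, and later for
quasi-projective schemes (cf. \cite{dj2}). Normal algebraic surfaces were
treated by S.~Schr\"oer \cite{s1}; see also S.~Mathur \cite{ma} for algebraic
spaces.

\subsection{Analytic surfaces}

A compact analytic surface may have no curves and no non-constant meromorphic
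functions. One cannot then start from a division algebra over the function
field, as one does for algebraic surfaces.

Over $\mathbb C$ the question has been studied through the classification of
surfaces. Tori were treated by G.~Elencwajg and M.S.~Narasimhan \cite{en}, and
K3 surfaces by D.~Huybrechts and Schr\"oer \cite{hs}, using differential
geometry. Schr\"oer \cite{s2} then obtained all smooth compact surfaces by
topological methods, subject in class VII to the global spherical shell
conjecture, a proof of which is announced in \cite{oa}.

Over a non-archimedean field, the closest earlier result that we know comes
from a method of A.J.~de~Jong \cite{dj1}: on a smooth proper surface over an
algebraically closed field, a Brauer class has an unobstructed Azumaya
representative, which lifts to formal deformations of the surface (cf. D.~Bragg
\cite{br}, section 2). This applies to a rigid surface with a smooth formal
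model, and to the classes coming from that model. In general the special fibre
of a model is reducible and non-reduced, and the class need not extend to the
model. Note also that $H^2_{\text{\'et}}(X,\ko_X^\times)$ can have elements of
infinite order even if $X$ is smooth and proper (L.~Gerth \cite{ge}), so the
torsion hypothesis is necessary.

\subsection{The case of rigid surfaces}

Let $K$ be a field, complete for a non-trivial non-archimedean absolute value.
We prove the following (theorem \ref{main}).

\begin{theorem}
Let $X$ be a quasi-compact separated rigid space over $K$, of dimension at most
$2$. Every element of $\Br'(X)$ whose order is invertible in $K$ belongs to
$\Br(X)$.
\end{theorem}

It follows (corollary \ref{cor}) that $\Br(X)=\Br'(X)$ if $K$ has
characteristic $0$. The same holds in characteristic $p$ if $X$ is smooth and
$[K:K^p]$ is finite, for example over a local or an algebraically closed field.
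We do not treat the other cases of $p$-torsion in characteristic $p$, and we
give no bound for the degree of the algebra.

\subsection{The proof of the main theorem}

We must construct a twisted vector bundle of positive rank. We choose a formal
model whose special fibre is covered by two affine open subsets, except for a
finite set $\Sigma$. They define an open subspace $X^*\subset X$ which is a
union of two affinoids. A variant of Gabber's argument for two affine schemes
gives a twisted bundle on $X^*$.

There is no reason for this bundle to extend across the tubes of the points of
$\Sigma$, even as a coherent sheaf. But since the class is torsion, we can
arrange that its transition matrix around each tube is a product of elementary
matrices. Such a product can be approximated by meromorphic ones, and these
define bundles which do extend. The obstructions to realising small changes of
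these matrices by a deformation of the bundle on $X^*$ lie in a finite
dimensional space. We absorb them with finitely many further meromorphic
elementary matrices.

This proves the theorem if $X$ is reduced. We then pass through the square-zero
thickenings by a version of Serre's construction.

\subsection{Outline of the paper}\mbox{}

{\bf Section 2} collects the facts on twisted bundles and matrices that we use.

In {\bf Section 3} we construct the covering of $X$ and prove the finiteness of
the obstruction space.

In {\bf Section 4} we construct the bundle on $X^*$.

{\bf Section 5} treats reduced spaces.

In {\bf Section 6} we treat nilpotent thickenings and prove the main theorem.

\medskip

{\bf Notations -- } $K^\circ$ is the valuation ring of $K$, $k$ its residue
field, and $\varpi\in K$ satisfies $0<|\varpi|<1$.

-- Throughout, $X$ is a quasi-compact separated rigid space over $K$ of
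dimension at most 2, and $n$ is a positive integer invertible in $K$. A
\emph{point} of $X$ is a classical point.

-- A \emph{bundle} is a locally free sheaf of finite rank. We write $E^m$ for
the direct sum of $m$ copies of $E$.

\section{Preliminaries}

\subsection{Twisted bundles}\label{tw}

(cf. \cite{li}, \cite{dj2})

Let $\alpha\in\Br'(X)$ with $n\alpha=0$. By the Kummer sequence, $\alpha$ is
the image of the class of a $\mu_n$-gerbe on the \'etale site of $X$. We fix
such a gerbe. A bundle on it has \emph{weight} $w\in\mathbb Z/n$ if $\mu_n$
acts by the $w$-th power of the standard character. Weights add under tensor
product, and bundles of weight 0 are ordinary bundles on $X$ (for \'etale
descent see \cite{jp}).

A \emph{twisted bundle} is a bundle of weight 1. If $E$ is one, $\EEnd(E)$ is a
sheaf on $X$, with a trace and a determinant. We denote by $\fsl(E)$ the kernel
of the trace. We have $\alpha\in\Br(X)$ if and only if there is a twisted
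bundle of constant positive rank on $X$.

Let $U=\Sp A$ be an affinoid open subset of $X$. The map
\[H^2_{\text{\'et}}(\Spec A,\mu_n)\lra H^2_{\text{\'et}}(U,\mu_n)\]
is an isomorphism. This is Huber's affinoid comparison theorem (\cite{hu}, 3.2);
one reduces to constant coefficients by the Hochschild--Serre spectral sequence
of $K(\mu_n)/K$. Since $\Br(A)=\Br'(A)$ by \cite{ga}, there is a twisted bundle
$F$ of constant positive rank on $U$.

Then $B=\End(F)$ is an Azumaya $A$-algebra. The functor $\Hom(F,-)$ identifies
twisted bundles on $U$ with finitely generated projective right $B$-modules,
compatibly with restriction to affinoid open subsets. Recall that a $B$-module
is projective as soon as it is projective over $A$.

\subsection{$K$-groups}\label{kgroups}

(cf. \cite{ba}, chapters IV, V and IX)

For $i=0,1$, let $K_i(U,w)$ be the group $K_i$ of the additive category of
bundles of weight $w$ on $U$. Thus $K_i(U,0)=K_i(A)$ and $K_i(U,1)=K_i(B)$. The
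tensor product makes $\bigoplus_wK_0(U,w)$ a commutative ring, and
$\bigoplus_wK_1(U,w)$ a module over it. Let $r$ be the rank of $F$. We use the
following facts.
\begin{enumerate}
\item[(a)] The elements of rank 0 of $K_0(A)$ are nilpotent.
\item[(b)] A twisted bundle on $U$ of rank at least $3r$ has a direct summand
isomorphic to $F$.
\item[(c)] Two twisted bundles on $U$ of rank at least $3r$ with the same class
in $K_0(U,1)$ are isomorphic. The same holds for ordinary bundles of rank at
least 3.
\end{enumerate}
Statements (b) and (c) are the splitting theorem of Serre and the cancellation
theorem of Bass, for a finite algebra over a noetherian ring of dimension at
most 2. Their hypothesis is that the module has a summand $B^3$ locally on
$\Spec A$. It follows from Nakayama's lemma, since the fibres of $B$ are simple
algebras.

\subsection{Elementary matrices}\label{elem}

Let $B$ be an Azumaya algebra over a commutative ring $A$, and $m\geq2$. Let
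$e_{ij}$ be the matrix units of $M_m(B)$, and $\El_m(B)$ the group generated by
the matrices $1+be_{ij}$, with $b\in B$ and $i\neq j$.

We call $\nu\in M_m(B)$ \emph{special} if $\nu=q(be_{12})q^{-1}$ for some
$b\in B$ and $q\in\El_m(B)$. In this case, for every $a\in A$, the matrix
$a\nu$ is special, and $1+a\nu$ belongs to $\El_m(B)$. The elements of
$\El_m(B)$ have reduced norm 1.

\begin{lemma}\label{special}
The special matrices generate the kernel of the reduced trace $M_m(B)\to A$ as
an additive group.
\end{lemma}

\begin{proof}
They have trace 0. The group that they generate is stable under conjugation by
$\El_m(B)$, so it contains all the $be_{ij}$ with $i\neq j$. We have
\[(1+ce_{ji})\,be_{ij}\,(1-ce_{ji}) \ = \
be_{ij}-cbc\,e_{ji}+cb\,e_{jj}-bc\,e_{ii} \ . \]
Hence it contains $cb\,e_{jj}-bc\,e_{ii}$. So it contains $b(e_{jj}-e_{ii})$
and $(bc-cb)e_{11}$. Finally the commutators generate the kernel of the reduced
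trace of $B$: this is an equality of $A$-modules which can be checked \'etale
locally, where $B$ is a matrix algebra.
\end{proof}

\subsection{An open mapping lemma}

The following is a standard consequence of Banach's open mapping theorem.

\begin{lemma}\label{open}
Let $P$, $Q$ be Banach spaces over $K$, and
\[\Phi:P\lra Q \ , \qquad
\Phi(x)=\Phi(0)+L(x)+\sum_{j=2}^d\Phi_j(x,\ldots,x) \ , \]
where $L$ is linear, bounded and surjective, and the $\Phi_j$ are multilinear
and bounded. Then $\Phi$ maps every neighbourhood of $0$ onto a neighbourhood
of $\Phi(0)$.
\end{lemma}

\begin{proof}
There is $c>0$ such that every $q\in Q$ has a preimage under $L$ of norm at
most $c\|q\|$. For $\delta>0$ small enough and $\|x\|,\|x'\|\leq\delta$ we have
\[\|\Phi(x')-\Phi(x)-L(x'-x)\| \ \leq \ \|x'-x\|/(2c) \ . \]
Suppose that $\|w-\Phi(0)\|\leq\delta/c$. Put $x_0=0$ and $x_{l+1}=x_l+\xi_l$,
where $L(\xi_l)=w-\Phi(x_l)$ and $\|\xi_l\|\leq c\|w-\Phi(x_l)\|$. By induction
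$\|x_l\|\leq\delta$ and $\|w-\Phi(x_l)\|\leq2^{-l}\delta/c$. So $(x_l)$
converges to a preimage of $w$.
\end{proof}

\section{Coverings of rigid surfaces}\label{cov}

\subsection{Formal models}

(cf. \cite{bl})

The space $X$ is the generic fibre of a separated admissible formal
$K^\circ$-scheme $\fX$, called a \emph{model} of $X$. Every coherent sheaf on
the generic fibre of an open formal subscheme of $\fX$ extends to a finitely
presented sheaf on that subscheme.

Let $Y=(\fX\ot k)_{\rm red}$. Its affine open subsets correspond to the affine
open formal subschemes of $\fX$. If $S\subset X$ is a closed analytic subspace,
its closure in $\fX$ is a model of $S$. So it defines a closed subset
$\overline S\subset Y$ of the same dimension as $S$, whose closed points are
the specialisations of the points of $S$.

\begin{lemma}\label{model}
The model can be chosen so that every finite subset of $Y$ is contained in an
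affine open subset.
\end{lemma}

\begin{proof}
Start with any model, and let $Y_j$ be the irreducible components of $Y$ of
dimension 2. By Chow's lemma (\cite{rg}, 5.7.14) there is a non-zero ideal
sheaf $J_j$ on $Y_j$ whose blowing-up $\widetilde Y_j$ is quasi-projective.
Choose a finitely generated open ideal sheaf $\mathcal J_j$ on $\fX$ with image
$J_j$ in $\ko_{Y_j}$. Let $\fX'\to\fX$ be the admissible blowing-up of
$\prod_j\mathcal J_j$, and $Y'$ its reduced special fibre. The morphism
$Y'\to Y$ is projective.

Let $Z$ be an irreducible component of $Y'$. If its image in $Y$ has dimension
at most 1, this image is quasi-projective, and so is $Z$. Otherwise $Z$
dominates some $Y_j$. The ideal $J_j\ko_Z$ is then non-zero and locally
principal, hence invertible. So $Z\to Y_j$ factors through a projective
morphism $Z\to\widetilde Y_j$, and $Z$ is again quasi-projective.

The disjoint union of the components of $Y'$ therefore has the required
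property. This property descends along finite surjective morphisms of separated
excellent schemes (\cite{ko}, cor. 48). Hence $Y'$ has it.
\end{proof}

\subsection{Construction of the covering}\label{covering}

We fix a model as in lemma \ref{model}. Let $S\subset X$ be the union of the
non-regular locus of $X_{\rm red}$ and of the irreducible components of $X$ of
dimension at most 1. Let $D\subset Y$ be the union of $\overline S$, of the
non-regular locus of $Y$, and of the components of $Y$ of dimension at most 1.
It is closed, of dimension at most 1.

Choose an affine open subset $Y_1\subset Y$ containing the generic points of
$Y$ and of $D$, and let $\Gamma=Y\setminus Y_1$. Then $\dim\Gamma\leq1$ and
$\Gamma\cap D$ is finite. Choose an affine open subset $Y_2$ containing
$\Gamma\cap D$ and the generic points of $Y$ and of $\Gamma$. Then
\[\Sigma \ = \ Y\setminus(Y_1\cup Y_2)\]
is a finite set of closed points, disjoint from $D$.

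Near $y\in\Sigma$ the scheme $Y$ is regular, and $Y\setminus Y_i$ has pure
codimension 1 (\cite{ega}, 21.12.7). So $Y\setminus Y_i$ is defined there by
one equation. Hence there are an affine neighbourhood $Y_y$ of $y$, with
$Y_y\cap\Sigma=\{y\}$, and functions $f_{y,1},f_{y,2}$ on the corresponding
formal subscheme, such that $Y_y\cap Y_i$ is the locus where $f_{y,i}$ is
invertible.

Let $U_1$, $U_2$, $U_y=\Sp A_y$ be the affinoid open subsets of $X$ defined by
$Y_1$, $Y_2$, $Y_y$. They form an admissible covering. We denote their
intersections, which are affinoid, by $U_{12}$, $U_{y1}$, $U_{y2}$, $U_{y12}$,
and we put
\[X^* \ = \ U_1\cup U_2 \ , \qquad U_y^* \ = \ U_{y1}\cup U_{y2} \ , \qquad
f_y \ = \ f_{y,1}f_{y,2} \ . \]
This covering has the following properties.
\begin{enumerate}
\item[(i)] If $y\neq y'$, then $U_y\cap U_{y'}\subset X^*$. So a twisted bundle
on $X^*$ extends to $X$ as soon as its restriction to each $U_y^*$ extends to
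$U_y$.
\item[(ii)] The image of $A_y[1/f_y]$ in
$\ko(U_{y12})=A_y\langle1/f_y\rangle$ is dense.
\item[(iii)] Let $g_i=f_{y,i}^a+c_i$ for $i=1,2$, where $a\geq1$, $c_i\in K$
and $|c_i|<1$. We call $g=(g_1,g_2)$ a \emph{pair at $y$}. Then $g_i$ is
invertible on $U_{yi}$. The set $T(g)\subset U_y$ of common zeros of $g_1$ and
$g_2$ is finite and disjoint from $X^*$, and $X_{\rm red}$ is regular of
dimension 2 at its points.
\end{enumerate}
Indeed, the points of $T(g)$ all specialise to $y$, and $y\notin\overline S$.

\subsection{The obstruction space}

Let $H$ be a coherent sheaf on $X^*$. Consider the bounded linear map of Banach
spaces
\[d_H:H(U_{12})\oplus\bigoplus_{y\in\Sigma}\big(H(U_{y1})\oplus H(U_{y2})\big)
\lra\bigoplus_{y\in\Sigma}H(U_{y12})\]
given by $d_H(h,(u_y,v_y))=(h+u_y+v_y)_y$. Let $C(H)$ be its cokernel. By
\v Cech cohomology,
\[C(H) \ = \ \coker\Big(H^1(X^*,H)\lra\bigoplus_{y\in\Sigma}H^1(U_y^*,H)\Big)
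\ . \]
We do not assume that $H$ extends to $X$.

\begin{proposition}\label{finite}
The image of $d_H$ is closed and has finite codimension.
\end{proposition}

\begin{proof}
Extend $H$ to a finitely presented sheaf $\mathcal H$ on $\fX\setminus\Sigma$.
The same formula defines a map $d_{\mathcal H}$ of $\varpi$-adically complete
$K^\circ$-modules, which gives $d_H$ after inverting $\varpi$. We first show
that its cokernel modulo $\varpi$ is finitely generated over
$R=K^\circ/\varpi$.

The maximal ideal of $R$ consists of nilpotent elements, so $R$ is a filtered
union of artinian local subrings. The scheme $\fX\ot R$, its covering and the
sheaf $\mathcal H/\varpi$ descend to one of them, say $R_0$. We obtain a
separated $R_0$-scheme $W$ of finite type and of dimension at most 2, a finite
subset which we still call $\Sigma$, affine neighbourhoods $W_y$ of its points,
and a coherent sheaf $G$ on $W\setminus\Sigma$. Cokernels commute with base
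change, so it suffices to prove that
\[C_0 \ = \ \coker\Big(H^1(W\setminus\Sigma,G)\lra
\bigoplus_yH^1(W_y\setminus\{y\},G)\Big)\]
is finitely generated over $R_0$.

By Nagata's theorem $W$ is a dense open subset of a proper $R_0$-scheme
$\overline W$. Extend $G$ to a coherent sheaf on $\overline W$. Since $W_y$ is
affine, $H^1(W_y\setminus\{y\},G)=H^2_y(G)$. So the exact sequence of local
cohomology embeds $C_0$ in $H^2(W,G)$. This module is a quotient of
$H^2(\overline W,G)$, because cohomology with supports vanishes in degree 3 on
a noetherian space of dimension at most 2. Hence $C_0$ is finitely generated.

Lift $s$ generators to the target of $d_{\mathcal H}$. Together with
$d_{\mathcal H}$ they define a map which is surjective modulo $\varpi$, hence
surjective. So $d_H$ becomes surjective after adding a summand $K^s$ to its
source $P$. The resulting map is open. The inverse image of the image of $d_H$
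is the sum of $P$ and a linear subspace of $K^s$, which is closed. The
proposition follows.
\end{proof}

So $C(H)$ is a finite dimensional vector space with its usual topology. In
particular every dense linear subspace of $\bigoplus_yH(U_{y12})$ maps onto it.

\section{Twisted bundles on the union of two affinoids}

The use of tensor powers and of stability theorems in this section is adapted
from \cite{ga}. We need in addition to control the transition matrices on the
$U_{y12}$.

\subsection{A canonical class}

\begin{lemma}\label{unit}
Let $U\subset X$ be an affinoid open subset. There is a unique element
$\eta\in K_0(U,1)\ot\mathbb Q$ of rank $1$ such that $\eta^n=1$. For every
sufficiently divisible integer $\rho>0$, the element $\rho\eta$ is the class of
a twisted bundle.
\end{lemma}

\begin{proof}
Let $F$ be a twisted bundle of constant rank $r>0$ on $U$. By \ref{kgroups}~(a)
we have $[F]^n=r^n(1+x)$ with $x$ nilpotent. Take
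$\eta=r^{-1}[F](1+x)^{-1/n}$. If $\eta'$ is another solution, then
$\eta'\eta^{-1}=1+x'$ with $x'$ nilpotent and $(1+x')^n=1$. Hence $x'=0$.

Write $N\eta=[P]-[F^l]$, with $N>0$ and $P$ a twisted bundle. If $MN\geq2r$,
repeated use of \ref{kgroups}~(b) gives $P^M\simeq F^{lM}\oplus E$. Then
$[E]=MN\eta$.
\end{proof}

By uniqueness, $\eta$ is compatible with restriction to smaller affinoids.

\subsection{The transition matrices}

\begin{proposition}\label{start}
There are twisted bundles $F$ on $X^*$ and $F_y$ on $U_y$ for $y\in\Sigma$, of
constant positive rank, an integer $m\geq2$, and isomorphisms
\[a_{y,i}:F_y^m|_{U_{yi}}\lra F^m|_{U_{yi}} \qquad (i=1,2) \ , \]
such that for every $y$
\[\gamma_y \ = \ a_{y,2}^{-1}a_{y,1} \ \in \
\El_m\big(\End(F_y|_{U_{y12}})\big) \ . \]
\end{proposition}

\begin{proof}
By lemma \ref{unit} there are twisted bundles $F_j$ on $U_j$, for
$j\in\{1,2\}\cup\Sigma$, of rational class $\rho\eta$ for a common $\rho>0$.
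The classes $[F_i]-[F_j]$ on $U_i\cap U_j$, and $[F_j^{\ot n}]-\rho^n$ on
$U_j$, are torsion. Replace all the $F_j$ by $F_j^M$, with $M$ large and
divisible, and $\rho$ by $M\rho$. By \ref{kgroups}~(c) there are then
isomorphisms
\[t_j:F_j^{\ot n}\lra\ko^{\rho^n} \ \text{ on } U_j \ , \qquad
\phi_{ij}:F_j\lra F_i \ \text{ on } U_i\cap U_j \ . \]
We only use the indices $(i,j)=(2,1)$, $(1,y)$ and $(2,y)$. Let
\[c_y \ = \ \phi_{2y}^{-1}\phi_{21}\phi_{1y} \ \in \ \Aut(F_y|_{U_{y12}}) \ , \]
and let $u_{ij}\in K_1(U_i\cap U_j,0)$ be the class of the matrix
$t_i\phi_{ij}^{\ot n}t_j^{-1}$.

The automorphism $c_y^{\ot n}$ is the product of $n$ automorphisms, each acting
by $c_y$ on one tensor factor. So on $U_{y12}$ we have
\[-u_{2y}+u_{21}+u_{1y} \ = \ [c_y^{\ot n}] \ = \ n[F_y]^{n-1}[c_y] \ . \]
Rationally $n[F_y]^{n-1}=n\rho^{n-1}\eta^{-1}$, and $\eta$ is defined
compatibly on all our affinoids. Multiply by $\eta/(n\rho^{n-1})$, and clear
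denominators and torsion. We obtain an integer $N>0$ and elements
$x_{ij}\in K_1(U_i\cap U_j,1)$ such that, for every $y$,
\[N[c_y] \ = \ -x_{2y}+x_{21}+x_{1y} \qquad\text{in } K_1(U_{y12},1) \ . \]

For $l$ large, each $x_{ij}$ is the class of an automorphism of $F_j^l$ on
$U_i\cap U_j$, and so are all its multiples. After multiplying $N$ and the
$x_{ij}$ by $l$, we may suppose that $x_{ij}$ is the class of an automorphism
$\psi_{ij}$ of $F_j^N$. Replace $F_j$ by $F_j^N$ and $\phi_{ij}$ by
$\phi_{ij}^{\oplus N}\psi_{ij}^{-1}$. We then have $[c_y]=0$ for every $y$.

This means that $\diag(c_y,1,\ldots,1)\in\El_m$ for all large $m$. By
Whitehead's lemma $\diag(c_y^{-1},c_y)\in\El_2$. So $\diag(c_y,\ldots,c_y)$ is
the product of $\diag(c_y^m,1,\ldots,1)$ and an element of $\El_m$, and it
belongs to $\El_m$. Let $F$ be obtained by gluing $F_1$ and $F_2$ with
$\phi_{21}$, and take $a_{y,i}=\phi_{iy}^{\oplus m}$.
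\end{proof}

\section{Twisted bundles on reduced surfaces}

We keep the notations of proposition \ref{start}. Let $E=F^m$ and
$B_y=\End(F_y)$. We use the same letter for a matrix over $B_y[1/f_y]$ and for
the endomorphism of $F_y^m|_{U_{y12}}$ that it induces.

\subsection{Deformation of the transition matrices}

The next proof is by successive approximation, as for Cartan's lemma on
invertible matrices.

\begin{proposition}\label{deform}
There are a twisted bundle $E'$ on $X^*$, of the same rank as $E$, and matrices
$\delta_y\in\El_m(B_y[1/f_y])$, such that $E'|_{U_y^*}$ is obtained by gluing
$F_y^m|_{U_{y1}}$ to $F_y^m|_{U_{y2}}$ with $\delta_y$.
\end{proposition}

\begin{proof}
Consider the Banach algebra
\[Q \ = \ \prod_{y\in\Sigma}\End(E|_{U_{y12}}) \ . \]
We identify its factor of index $y$ with $\End(F_y^m|_{U_{y12}})$ by means of
$a_{y,1}$.

By \ref{covering}~(ii), the matrices of trace 0 over $B_y[1/f_y]$ are dense in
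$\fsl(E)(U_{y12})$. By lemma \ref{special} and proposition \ref{finite} there
are therefore special matrices $\nu_1,\ldots,\nu_s$, each over one of the rings
$B_y[1/f_y]$, whose classes span $C(\fsl(E))$. We view them in $Q$, with zero
components at the other indices. For $\lambda\in K^s$ let
\[\theta(\lambda) \ = \ (1+\lambda_1\nu_1)\cdots(1+\lambda_s\nu_s) \ . \]
Its component $\theta_y(\lambda)$ comes from $\El_m(B_y[1/f_y])$.

Let $V$ be one of the affinoids $U_{12}$, $U_{y1}$, $U_{y2}$. Since $E=F^m$,
lemma \ref{special} shows that the $\ko(V)$-module $\fsl(E)(V)$ is generated by
finitely many special matrices $\nu_{V,1},\ldots,\nu_{V,N}$. For
$b\in\ko(V)^N$ let
\[\sigma_V(b) \ = \ (1+b_1\nu_{V,1})\cdots(1+b_N\nu_{V,N}) \ . \]
This is an automorphism of $E|_V$ of determinant 1, and the linear part of
$\sigma_V$ maps $\ko(V)^N$ onto $\fsl(E)(V)$. Finally choose
$\tau_y\in\End(E|_{U_{y12}})$ of trace 1.

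Define a map $\Phi$ with values in $Q$, whose component of index $y$ is
\[\Phi_y \ = \ \sigma_{U_{y2}}(b''_y)\,\sigma_{U_{12}}(b)\,
\sigma_{U_{y1}}(b'_y)\,\theta_y(\lambda)\,(1+t_y\tau_y) \ . \]
Its variables are $b$, the $b'_y$, the $b''_y$, $\lambda$, and the
$t_y\in\ko(U_{y12})$. It has the form considered in lemma \ref{open}, and
$\Phi(0)=1$. Its linear part is surjective. Indeed $b$, $b'_y$, $b''_y$ give
the image of $d_{\fsl(E)}$; with $\lambda$ we get all the elements of trace 0;
and the $t_y$ give arbitrary traces.

The matrix $\gamma_y$ is a product of elementary matrices. By approximating
their entries we find $\gamma'_y\in\El_m(B_y[1/f_y])$ arbitrarily close to
$\gamma_y$. So by lemma \ref{open} we can choose the $\gamma'_y$ such that the
equations
\[\Phi_y \ = \ \gamma_y^{-1}\gamma'_y \qquad (y\in\Sigma)\]
have a solution, as small as we wish. Taking determinants gives
$\det(1+t_y\tau_y)=1$. This equation has the form $t_y(1+t_yq_y(t_y))=0$, where
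$q_y$ is a fixed polynomial over $\ko(U_{y12})$. As $t_y$ is small the second
factor is invertible, so $t_y=0$.

We have thus found automorphisms $h$, $u_y$, $v_y$ of $E$, on $U_{12}$,
$U_{y1}$, $U_{y2}$ respectively, and $\lambda\in K^s$, such that
\[a_{y,1}^{-1}\,v_yhu_y\,a_{y,1} \ = \
\gamma_y^{-1}\gamma'_y\,\theta_y(\lambda)^{-1} \ . \]
Let $E'$ be obtained by gluing $E|_{U_1}$ to $E|_{U_2}$ with $h$. Identify
$F_y^m$ with $E'$ by $u_ya_{y,1}$ on $U_{y1}$, and by $v_y^{-1}a_{y,2}$ on
$U_{y2}$. The transition matrix is then
\[a_{y,2}^{-1}\,v_yhu_y\,a_{y,1} \ = \ \gamma'_y\,\theta_y(\lambda)^{-1} \ , \]
and we take $\delta_y=\gamma'_y\theta_y(\lambda)^{-1}$.
\end{proof}

\subsection{Extension across the tubes}

\begin{theorem}\label{reduced}
If $X$ is reduced, it carries a twisted bundle of constant positive rank.
\end{theorem}

\begin{proof}
Let $E'$ and $\delta_y$ be as in proposition \ref{deform}. Fix $y$, and let
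$T=T(f_{y,1},f_{y,2})$. The scheme $\Spec A_y\setminus T$ is the union of the
open subsets $D(f_{y,1})$ and $D(f_{y,2})$. Glue the free modules $B_y^m$ on
them with $\delta_y$. We obtain a sheaf $M$ of right $B_y$-modules on
$\Spec A_y\setminus T$, locally free over the structure sheaf.

By \ref{covering}~(iii), $T$ is finite and $\Spec A_y$ is regular of dimension
2 at its points. So the direct image of $M$ on $\Spec A_y$ is coherent and
reflexive, hence locally free. It is a projective $B_y$-module, and defines a
twisted bundle on $U_y$. Since $f_{y,i}$ is invertible on $U_{yi}$, the
restriction of this bundle to $U_y^*$ is $E'|_{U_y^*}$. By
\ref{covering}~(i), $E'$ extends to $X$.
\end{proof}

\section{Nilpotent thickenings and the main theorem}

Let $X_0\subset X$ be the closed subspace defined by a coherent ideal $I$ with
$I^2=0$. In \ref{points}--\ref{serre} we prove:

\medskip

\noindent$(*)$ \emph{If $X_0$ carries a twisted bundle of constant positive
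rank, so does $X$.}

\medskip

The method is Serre's construction of bundles from local extension classes, as
used on singular surfaces in \cite{sv}. We keep the covering of \ref{covering}.

\subsection{Classes supported at points}\label{points}

Let $N$ be a coherent sheaf on $X^*$. Suppose given, for each $y\in\Sigma$, a
finite $A_y$-module $N_y$ which induces $N$ on $U_y^*$.

Let $Z$ be a finite set of points of $X\setminus X^*$. Each $z\in Z$ lies in a
unique $U_y$, and we denote by $S_z$ the punctured spectrum of the local ring
of $A_y$ at $z$. Since $\Spec A_y$ is affine, local cohomology gives
\begin{equation}\label{loc}
H^1(\Spec A_y\setminus Z,N_y) \ = \ \bigoplus_{z\in Z\cap U_y}H^1(S_z,N_y) \ .
\end{equation}
By pull-back this group maps to $H^1(U_y^*,N)$, and so to $C(N)$.

If $g$ is a pair at $y$ and $b\in N_y$, the \v Cech cocycle $b/(g_1g_2)$
defines a class in $H^1(\Spec A_y\setminus T(g),N_y)$, which we denote by
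$[b/g]$. Its image in $C(N)$ is the class of $b/(g_1g_2)\in N(U_{y12})$.

\begin{lemma}\label{span}
For each $y$ let $\Lambda_y\subset N_y$ be a subset spanning $N_y$ over $K$.
Then $C(N)$ is spanned by the images of finitely many classes $[b_j/g_j]$,
where $b_j\in\Lambda_{y_j}$, $g_j$ is a pair at $y_j$, and the sets $T(g_j)$
are disjoint from one another and from $Z$.
\end{lemma}

\begin{proof}
By \ref{covering}~(ii) and proposition \ref{finite}, $C(N)$ is spanned by
finitely many elements $b/f_y^a$, with $b\in\Lambda_y$ and $a\geq1$. They still
span if each $f_y^a$ is replaced by $(f_{y,1}^a+c_1)(f_{y,2}^a+c_2)$, with
$c_1,c_2$ small. For fixed $y$ and $a$, different values of $(c_1,c_2)$ give
disjoint zero sets. So we can choose the pairs one after the other, each
avoiding $Z$ and the previous zero sets.
\end{proof}

\subsection{Lifting with isolated singularities}\label{lift}

Let $W_0$ be a twisted bundle of constant rank $r>0$ on $X_0$. After replacing
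it by $W_0^n$, we may suppose that $n$ divides $r$. Then $L=\det W_0$ has
weight 0. After replacing $W_0$ by $W_0\ot(L^{-1}\oplus\ko^{r-1})$, we may
suppose that its determinant is trivial.

Projective modules, and isomorphisms between them, lift modulo nilpotent
ideals. So $W_0$ lifts to twisted bundles $W_1$, $W_2$, $W_y$ on $U_1$, $U_2$,
$U_y$. From now on $B_y=\End(W_y)$, and we identify twisted bundles on $U_y$
with projective right $B_y$-modules.

\begin{definition}
Let $Z$ be a finite set of points of $X\setminus X^*$. A \emph{bundle punctured
at $Z$} consists of
\begin{enumerate}
\item[--] a twisted bundle $E$ of constant positive rank on $X^*$,
\item[--] for each $y$, a locally free sheaf $M_y$ of right $B_y$-modules on
$\Spec A_y\setminus Z$, and an isomorphism of its pull-back to $U_y^*$ with
$E|_{U_y^*}$.
\end{enumerate}
It is \emph{free at} $z\in Z\cap U_y$ if $M_y|_{S_z}$ is a free sheaf of
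$B_y$-modules.
\end{definition}

If it is free at all the points of $Z$, each $M_y$ extends to a projective
$B_y$-module. Then $E$ extends to $X$ by \ref{covering}~(i).

\begin{lemma}\label{punct}
There is a bundle $(E,M_y)$, punctured at a set $Z$ which may be chosen to
avoid any given finite set, such that:

{\bf 1 -- } $M_y$ is locally isomorphic to $B_y^2$.

{\bf 2 -- } For each $z\in Z\cap U_y$ there are exact sequences on $S_z$
\[0\lra B_y^2\lra B_y^4\lra M_y\lra0 \ , \qquad
0\lra M_y\lra B_y^4\lra B_y^2\lra0 \ . \]
\end{lemma}

\begin{proof}
Lift the trivialisation of $\det W_0$ to each of $W_1$, $W_2$, $W_y$. On
$U_{12}$, $U_{y1}$, $U_{y2}$, choose isomorphisms between the two liftings
which induce the identity of $W_0$. We may suppose that they respect the
trivialisations of the determinants, since $\det(1+t\tau)=1+t$ if $t$ is a
section of $I$ and $\tau$ has trace 1. On $U_{y12}$ the composition of the
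three isomorphisms then differs from the identity by a section of
$\fsl(W_0)\ot I$.

Let $V_0=W_0^2$ and $H=\fsl(V_0)\ot I$. We have obtained a lifting $E$ of $V_0$
on $X^*$ and a lifting $W_y^2$ on each $U_y$, whose difference on $U_y^*$ is
given by a cocycle $c_y\in H(U_{y12})$.

By lemma \ref{special}, $H(U_y)$ is spanned by the elements
\[\nu \ = \ q(be_{12})q^{-1} \ , \qquad b\in IB_y \ , \quad q\in\El_2(B_y) \ , \]
and these form a set stable under multiplication by $K$. By lemma \ref{span}
we can write
\[(c_y) \ = \ \sum_j[\nu_j/g_j] \qquad\text{in } C(H) \ , \]
with $\nu_j$ of this form, and with the $T(g_j)$ disjoint from one another and
from the given finite set. Let $Z$ be their union.

Let $M_y$ be the lifting of $V_0$ on $\Spec A_y\setminus Z$ which differs from
$B_y^2$ by the class $\sum_{y_j=y}[\nu_j/g_j]$. The differences between $E$ and
the $M_y$ on the $U_y^*$ are now the restrictions of one class in $H^1(X^*,H)$.
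After correcting $E$ by this class, we obtain a bundle punctured at $Z$. It
satisfies {\bf 1}, since any two liftings are locally isomorphic.

Let $z\in T(g_j)$. Write $g_j=(g',g'')$ and $\nu_j=q(be_{12})q^{-1}$. The
classes of index different from $j$ vanish on $S_z$. So $M_y|_{S_z}$ is an
extension of $B_y$ by $B_y$, with class $b/(g'g'')$. The Koszul complex of
$(g',g'')$ is an exact sequence on $S_z$
\[0\lra B_y\lra B_y^2\lra B_y\lra0 \ , \]
with class $1/(g'g'')$ for a suitable choice of signs. Hence $M_y|_{S_z}$ is
both the push-out and the pull-back of this extension by $b$. This gives exact
sequences
\[0\lra B_y\lra B_y^3\lra M_y\lra0 \ , \qquad
0\lra M_y\lra B_y^3\lra B_y\lra0 \ . \]
Adding a summand $B_y$ gives {\bf 2}.
\end{proof}

\subsection{Removing the singularities}\label{serre}

We now prove $(*)$. Take two punctured bundles $(E,M_y)$ and $(E',M'_y)$ as in
lemma \ref{punct}, with disjoint sets $Z$ and $Z'$. We will construct an
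extension of the first by the second which is free at every point.

Let $N=\HHom(E,E')$. Let $N_y$ be a finite $A_y$-module extending the sheaf
$\HHom_{B_y}(M_y,M'_y)$ on $\Spec A_y\setminus(Z\cup Z')$. If $z\in Z$, then
$M'_y\simeq B_y^2$ near $z$, and we use the first sequence of lemma
\ref{punct} for $M_y$. If $z\in Z'$, then $M_y\simeq B_y^2$ near $z$, and we
use the second sequence for $M'_y$. In both cases we get a class
\[\epsilon_z \ \in \ H^1(S_z,N_y)\]
which defines an extension of $M_y$ by $M'_y$ with free middle term.

Apply lemma \ref{span} twice. We obtain classes $[b_j/g_j]$, with the $T(g_j)$
disjoint from one another and from $Z\cup Z'$, whose images span $C(N)$ even
after any one of them is omitted.

We may suppose that $b_j:M_{y_j}\to M'_{y_j}$ is an isomorphism at the points
of $T(g_j)$. Indeed the two modules are isomorphic near each of these points.
By the Chinese remainder theorem, some $b\in N_{y_j}$ is an isomorphism at all
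of them. Then so is $b_j+tb$ for all but finitely many $t\in K$, and for small
$t$ the spanning property is preserved.

Consider the equation in the unknowns $\lambda_j\in K$
\[\sum_{z\in Z\cup Z'}\epsilon_z+\sum_j\lambda_j[b_j/g_j] \ = \ 0
\qquad\text{in } C(N) \ . \]
Its solutions form an affine space on which each $\lambda_j$ takes all values.
Since $K$ is infinite, there is a solution with all $\lambda_j\neq0$.

Let $Z''$ be the union of $Z$, $Z'$ and the $T(g_j)$. By (\ref{loc}), the left
hand side defines for each $y$ an extension
\[0\lra M'_y\lra M''_y\lra M_y\lra0 \qquad\text{on } \Spec A_y\setminus Z'' \ . \]
The equation says that the pull-backs of these extensions to the $U_y^*$ are
the restrictions of one extension $E''$ of $E$ by $E'$ on $X^*$. So
$(E'',M''_y)$ is a bundle punctured at $Z''$.

It is free at the points of $Z\cup Z'$, by the choice of $\epsilon_z$. At a
point $z\in T(g_j)$, identify $M'_y$ with $M_y$ by $\lambda_jb_j$. The
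extension is then the tensor product of $M_y$ with the Koszul complex of $g_j$.
So $M''_y\simeq M_y^2\simeq B_y^4$ on $S_z$. Hence $E''$ extends to $X$, and
$(*)$ is proved.\hfill$\Box$

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $X$ be a quasi-compact separated rigid space over $K$, of dimension at most
$2$. Every $\alpha\in\Br'(X)$ whose order is invertible in $K$ belongs to
$\Br(X)$.
\end{theorem}

\begin{proof}
Choose a $\mu_n$-gerbe as in \ref{tw}. By theorem \ref{reduced}, $X_{\rm red}$
carries a twisted bundle of constant positive rank. Since $X$ is quasi-compact,
it is obtained from $X_{\rm red}$ by finitely many square-zero thickenings.
Applying $(*)$ to each of them, we get a twisted bundle of constant positive
rank on $X$.
\end{proof}

\begin{corollary}\label{cor}
Let $X$ be as in theorem \ref{main}. Then $\Br(X)=\Br'(X)$ in each of the
following cases:

{\bf 1 -- } $K$ has characteristic $0$.

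{\bf 2 -- } $K$ has characteristic $p>0$, $[K:K^p]$ is finite, and $X$ is
smooth.
\end{corollary}

\begin{proof}
Case {\bf 1} is immediate. In case {\bf 2}, let $\alpha\in\Br'(X)$, and choose
a power $q$ of $p$ such that the order of $q\alpha$ is prime to $p$. By theorem
\ref{main} there is a bundle $V$ of positive rank twisted by an
$\ko_X^\times$-gerbe of class $q\alpha$.

The map $\ko_X\to\ko_X$, $x\mapsto x^q$, is finite and locally free, because
$X$ is smooth and $[K:K^p]$ is finite. Restricting scalars along this map turns
$V$ into a bundle of positive rank twisted by a gerbe of class $\alpha$. Hence
$\alpha\in\Br(X)$.
\end{proof}

\end{document}
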